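\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\smax}{\mathrm{smax}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Capacities, circle actions and Wirtinger's inequality]{Symplectic capacities from circle actions and Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed symplectic manifold with a semifree Hamiltonian circle action has an almost complex structure for which the area of every holomorphic sphere is at least the oscillation of the moment map on it. This gives a direct proof, with no Fano assumption, of the formulas of Hwang and Suh for the Gromov width and the Hofer-Zehnder capacity.
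\end{abstract}
\maketitle

\section{Introduction}
Gromov~\cite{Gr} discovered that a ball cannot be symplectically squeezed into a thinner cylinder. The invariant behind this fact is the \textbf{Gromov width}
\[
w_G(M):=\sup\left\{\pi r^2 \mid \text{the ball $B^{2n}(r)$ embeds symplectically in $M^{2n}$}\right\}.
\]
For complex Grassmannians it was determined by Karshon and Tolman~\cite{KT} and by Lu~\cite{Lu}. In~\cite{KT} a Hamiltonian circle action supplies a large ball, and a known Gromov-Witten invariant rules out a larger one. Hwang and Suh~\cite{HS} found that the action can supply the Gromov-Witten invariant as well. They computed in this way both the width and the Hofer-Zehnder capacity $c_{HZ}$ (Definition~\ref{def:HZ}) for a whole class of manifolds.

The purpose of this paper is to give a simpler proof of their theorem. Throughout, manifolds are connected and actions are nontrivial. A circle action is \textbf{semifree} if every point is either fixed or has trivial stabilizer. For a moment map $H$, we write $H_{\min}$ and $H_{\max}$ for its extreme values, $F_{\min}$ and $F_{\max}$ for the sets where they are attained, and $H_{\smax}$ for the greatest critical value below $H_{\max}$.

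\begin{thm}\label{thm:main}
Suppose that $S^1$ acts semifreely on a closed symplectic manifold $(M,\omega)$ with moment map $H$.
\begin{enumerate}[(a)]
\item We have $w_G(M)\leq H_{\max}-H_{\min}\leq c_{HZ}(M)$.
\item When $F_{\max}$ is a single point,
\[
w_G(M)=H_{\max}-H_{\smax}\quad\text{and}\quad c_{HZ}(M)=H_{\max}-H_{\min}.
\]
\end{enumerate}
\end{thm}

This is Theorem~1.1 of~\cite{HS} with one hypothesis removed. There $M$ is also required to be \textbf{Fano}: for some invariant compatible almost complex structure, all nonconstant holomorphic spheres have positive Chern number.

The difficulty lies in the upper bounds, which need nonzero Gromov-Witten invariants. Hwang and Suh extract these from the Seidel representation on quantum cohomology. They rely on the computations of McDuff and Tolman~\cite{McT}, which use localization of virtual cycles, and they remove the higher terms of the Seidel element by the Fano condition. McDuff had earlier used~\cite{McT} to obtain, for any semifree action, a nonzero three-point invariant with a point insertion \cite[Proposition~4.1]{Mc}. Closest to our approach is \cite[Proposition~4.3]{Mc}. There $F_{\min}$ and $F_{\max}$ are divisors, and she counts the gradient sphere through a generic point after reducing the count to invariant curves.

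As McDuff points out, the obstacle to simply counting gradient spheres is that other curves might cancel them. We show that for a suitable almost complex structure there are no other curves.

\begin{thm}\label{thm:main2}
In the setting of Theorem~\ref{thm:main}, there is an invariant $\omega$-compatible almost complex structure $J$ such that every $J$-holomorphic map $u\colon\PP^1\to M$ satisfies
\[
\omega(u)\geq H(u(\infty))-H(u(0)).
\]
Equality holds only if $u$ is constant or a gradient sphere.
\end{thm}

Each invariant we need is then the count of one regular sphere. The Seidel representation, quantum products, gluing and localization on moduli spaces play no role. The general estimates that turn such invariants into capacity bounds are quoted, as they are in~\cite{HS}.

For the scalar action on $\C^\ell$, the inequality behind Theorem~\ref{thm:main2} is Wirtinger's inequality for loops. We transfer it to $M$ along an equivariant map $M\to\C^\ell$, after making the orbits short. The shortening is a compatible version of Cheeger's deformation~\cite{Ch}, and near the fixed set we start from the standard model, as in~\cite{McT}. Estimating loop by loop is modelled on the classical proof that Floer trajectories of a small autonomous Hamiltonian are gradient lines~\cite{SZ}.

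Section~\ref{sec:prelim} collects standard facts. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} gives a non-Fano example and shows that Theorem~\ref{thm:main2} needs the action to be semifree.

\section{Hamiltonian circle action and Gromov-Witten invariants}\label{sec:prelim}

\subsection{Hamiltonian circle action}
Let $\phi_t$, $t\in S^1=\R/\Z$, be a semifree action on a closed manifold $(M^{2n},\omega)$, with generator $X$ and moment map $H$, so that $\omega(X,\cdot)=-dH$. The normal bundle of a fixed component splits as $N^+\oplus N^-$, with weights $+1$ and $-1$. The function $H$ is Morse-Bott and its critical set is the fixed set. Its Hessian is positive on $N^+$ and negative on $N^-$. Since these bundles have even rank, $F_{\min}$ and $F_{\max}$ are connected and there are no other local extrema. Hence the gradient line through a generic point runs from $F_{\min}$ to $F_{\max}$. Moreover $H$ is perfect (see \cite{AB} and \cite[\S5]{Ki}): for every regular value $c$,
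\begin{equation}\label{eq:perfect}
H_*(\{H\leq c\};\Q)\longrightarrow H_*(M;\Q)\quad\text{is injective.}
\end{equation}

Let $J$ be an invariant compatible almost complex structure, with metric $g=\omega(\cdot,J\cdot)$. Then $\nabla H=-JX$. We use the coordinates $z=e^{2\pi(s+it)}$ on $\PP^1\setminus\{0,\infty\}$, and write $u(z)$ or $u(s,t)$ as convenient. A nonconstant solution of
\[
\partial_s u=\nabla H,\qquad \partial_t u=X
\]
extends to an injective $J$-holomorphic map $u\colon\PP^1\to M$, called a \textbf{gradient sphere} from the fixed point $x=u(0)$ to the fixed point $y=u(\infty)$. Up to reparametrization, exactly one passes through each nonfixed point. If $m(\cdot)$ denotes the sum of the weights, then
\begin{equation}\label{eq:sphere}
\omega(u)=H(y)-H(x),\qquad c_1(u)=m(x)-m(y).
\end{equation}

\subsection{Gromov-Witten invariants}
We use the genus zero invariants $\GW_{A,k}$ of a closed symplectic manifold, as in~\cite{Lu} (see also \cite{FO,LT}), with homology classes as insertions. To compute them we need only one property, which is part of their construction. If, for some compatible $J$, all stable maps through given cycles are transversally cut out simple spheres, then the invariant is their signed count. Here is the case of one sphere. We write $D_u$ for the linearized Cauchy-Riemann operator.

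\begin{lem}\label{lem:count}
Let $k\in\{2,3\}$, and let $Z_1,\dots,Z_k$ be rational cycles with $\sum\codim Z_i=2n+2c_1(A)+2k-6$. Assume the following for some compatible $J$.
\begin{enumerate}[(a)]
\item Exactly one genus zero stable map in class $A$ sends its $i$-th marked point to $Z_i$ for every $i$. It is an injective sphere $(u;z_1,\dots,z_k)$, and $Z_i$ is a submanifold of multiplicity one near $u(z_i)$.
\item The space of $\xi\in\ker D_u$ with $\xi(z_i)\in TZ_i$ for every $i$ has dimension at most $6-2k$.
\end{enumerate}
Then $\GW_{A,k}([Z_1],\dots,[Z_k])=\pm1$.
\end{lem}
\begin{proof}
By Riemann-Roch, $D_u$ has index $6-2k$ on the fields with $\xi(z_i)\in TZ_i$. By (b) it is surjective on these fields. This says that $u$ is regular and that the evaluation map is transverse to $\prod Z_i$ at $u$.
\end{proof}

\section{Proof of theorems}\label{sec:proof}
We begin with the almost complex structure. Let $\langle\cdot,\cdot\rangle$ and $\omega_0$ be the standard real inner product and symplectic form on $\C^\ell$.

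\begin{lem}\label{lem:J}
There are an invariant compatible $J$ and a smooth map $f\colon M\to\C^\ell$ with $f\circ\phi_t=e^{2\pi it}f$ such that, at every nonfixed point, the symmetric form
\[
q:=g-\langle df\,\cdot,df\,\cdot\rangle
\]
is positive semidefinite with null space $\R X$.
\end{lem}
\begin{proof}
\emph{Near the fixed set.} Let $F$ be a fixed component and $\mathrm{pr}\colon N^+\oplus N^-\to F$ its normal bundle. Give $N^\pm$ a Hermitian structure with symplectic form $\pm\omega$ in which $\phi_t$ acts as $e^{2\pi it}$. Embedding $N^\pm$ in trivial Hermitian bundles, we get an equivariant map $f=(f^+,f^-)$ on the total space which is a linear isometry on each fiber. By the equivariant symplectic neighborhood theorem, we may assume that near $F$
\[
\omega=\mathrm{pr}^*(\omega|_F)+(f^+)^*\omega_0-(f^-)^*\omega_0 .
\]
Let $J$ be $(i,-i)$ on the vertical bundle $V=\ker d\,\mathrm{pr}$, and any invariant compatible structure on $V^\omega$. The formula for $\omega$ gives $q(V,\cdot)=0$. Along $F$ we have $V^\omega=TF$ and $df|_{TF}=0$, so $q$ is positive on $V^\omega$ near $F$. Thus $q\geq0$ and $q(X,\cdot)=0$ near the fixed set.

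\emph{Extension.} Cut $f$ off by an invariant function. Then add finitely many coordinates of the form $e^{2\pi it}\cdot(\text{bump function on }D^{2n-1})$, supported in tubes $S^1\times D^{2n-1}$ around free orbits. This makes $f$ defined on $M$, unchanged near the fixed set, and nonzero at every nonfixed point. Put
\[
\lambda=\langle df(X),df\,\cdot\rangle,\qquad h=\lambda(X)=4\pi^2\abs{f}^2,
\]
and define $Y$ by $\omega(\cdot,Y)=\lambda$. Near the fixed set $Y=JX$. At nonfixed points $\omega(X,Y)=h>0$, so $X$ and $Y$ span a symplectic plane, with complement $E=\ker\lambda\cap\ker dH$. Extend $J$ to $M$ by $JX=Y$ and an invariant compatible structure on $E$. Off the fixed set we then have $g=(\lambda^2+dH^2)/h+g|_E$.

\emph{Shortening the orbits.} For $r>0$ put $\rho=1+rh$, $\tilde f=f/\sqrt\rho$, and
\[
\tilde g=\frac{\lambda^2}{\rho h}+\frac{\rho\,dH^2}{h}+g|_E=g+r\Bigl(dH^2-\frac{\lambda^2}{\rho}\Bigr).
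\]
The first expression is the metric of the compatible structure $\tilde J$ with $\tilde JX=Y/\rho$ and $\tilde J|_E=J|_E$. The second is smooth on $M$ and equals $g$ at fixed points, so $\tilde J$ is smooth and compatible on all of $M$. Let $\tilde q$ be the form associated with $(\tilde J,\tilde f)$. Since $df(X)=2\pi if$ is orthogonal to $f$,
\[
\langle d\tilde f(X),d\tilde f\,\cdot\rangle=\lambda/\rho=\tilde g(X,\cdot),
\]
that is, $\tilde q(X,\cdot)=0$.

It remains to see that $\tilde q$ is positive on the complement $\ker\lambda$ of $\R X$ at nonfixed points. The map $w\mapsto w/\sqrt{1+4\pi^2r\abs{w}^2}$ has derivative of norm at most $\rho^{-1/2}$ at $w=f$. So for $0\neq v\in\ker\lambda$,
\[
\tilde q(v,v)\geq g(v,v)-\abs{df(v)}^2/\rho .
\]
On the neighborhood of the fixed set where $q\geq0$, this is positive because $\rho>1$. Outside that neighborhood $h$ has a positive lower bound, so it is positive once $r$ is large. Then $(\tilde J,\tilde f)$ is the required pair.
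\end{proof}

Fix $J$ and $f$ as in Lemma~\ref{lem:J} from now on. By continuity, $q\geq0$ and $q(X,\cdot)=0$ everywhere. In particular $2\pi\abs{f}=\abs{X}$. For a smooth loop $\gamma\colon S^1\to M$, set
\[
Q(\gamma)=\int_0^1 g(\dot\gamma,\dot\gamma-X)\,dt .
\]

\begin{lem}\label{lem:loop}\leavevmode
\begin{enumerate}[(a)]
\item $Q(\gamma)\geq0$, with equality only if $\gamma$ is constant or $\dot\gamma=X$.
\item Let $x$ be a nonfixed point, $\zeta\colon S^1\to T_xM$ a nonconstant smooth loop, and $\gamma_\epsilon(t)=\phi_t(\exp_x\epsilon\zeta(t))$. Then $\lim_{\epsilon\to0}\epsilon^{-2}Q(\gamma_\epsilon)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
For a loop $w=\sum_j w_je^{2\pi ijt}$ in $\C^\ell$, Wirtinger's inequality reads
\[
R(w):=\int_0^1\langle\dot w,\dot w-2\pi iw\rangle\,dt=4\pi^2\sum_{j\in\Z}j(j-1)\abs{w_j}^2\geq0 .
\]
Equality holds exactly when only the modes $0$ and $1$ occur. Since $q(X,\cdot)=0$ and $df(X)=2\pi if$,
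\begin{equation}\label{eq:Q}
Q(\gamma)=\int_0^1q(\dot\gamma-X,\dot\gamma-X)\,dt+R(f\circ\gamma)\geq0 .
\end{equation}

(a) Suppose $Q(\gamma)=0$. If $\gamma$ lies in the fixed set, then $Q(\gamma)=\int\abs{\dot\gamma}^2$ and $\gamma$ is constant. Otherwise $\gamma$ contains a nonfixed point $x$. As $\dot\gamma\in\R X$ at nonfixed points, $\gamma$ stays in the orbit of $x$, say $\gamma(t)=\phi_{\theta(t)}(x)$. From $R(f\circ\gamma)=0$ and $f(x)\neq0$ we get $e^{2\pi i\theta(t)}=a_0+a_1e^{2\pi it}$. This function has constant modulus, so $a_1=0$ or $a_0=0$. These are the two stated cases.

(b) By~\eqref{eq:Q} the limit equals
\[
\int_0^1q(\dot\zeta,\dot\zeta)\,dt+R\bigl(e^{2\pi it}df(\zeta)\bigr).
\]
Suppose both terms vanish. The first gives $\zeta(t)=\zeta(0)+\theta(t)X$ with $\theta$ real and periodic, so $df(\zeta)=df(\zeta(0))+2\pi i\theta f(x)$. The second then says that $\theta$ has only the modes $-1$ and $0$. A real function with this property is constant, a contradiction.
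\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main2}}]
For any smooth map $u\colon\PP^1\to M$ we have $\omega(\partial_su,X)=\partial_sH(u)$, and therefore
\begin{equation}\label{eq:area}
\begin{split}
\omega(u)&-H(u(\infty))+H(u(0))=\iint\omega(\partial_su,\partial_tu-X)\,ds\,dt\\
&=\int_{\R} Q(u(s,\cdot))\,ds+\iint\omega(\partial_su+J\partial_tu,\partial_tu-X)\,ds\,dt .
\end{split}
\end{equation}
The integrals converge because $\partial_s$ and $\partial_t$ have length $O(e^{-2\pi\abs{s}})$ on $\PP^1$. If $u$ is holomorphic, the last term vanishes and Lemma~\ref{lem:loop}(a) gives the inequality. In the case of equality, each loop $u(s,\cdot)$ is constant or satisfies $\partial_tu=X$. A nonconstant holomorphic sphere has finitely many critical points, so none of its loops is constant. Hence $\partial_tu=X$ and $\partial_su=-JX=\nabla H$.
\end{proof}

The same identity, expanded to second order, will give regularity.

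\begin{lem}\label{lem:linear}
Let $u$ be a gradient sphere and $\xi\in\ker D_u$. Suppose that the Hessian of $H$ is nonpositive on $\xi(0)$ and nonnegative on $\xi(\infty)$. Then $\xi(s,t)=d\phi_t\,\xi(s,0)$, and $\xi(s,0)$ solves the linearized gradient flow equation along $u(s,0)$.
\end{lem}
\begin{proof}
Apply~\eqref{eq:area} to $u_\epsilon=\exp_u(\epsilon\xi)$. Since $\omega(u_\epsilon)=H(u(\infty))-H(u(0))$ and both poles are critical points of $H$, the assumption on the Hessian bounds the left side above by $O(\abs{\epsilon}^3)$. In the last term, $\partial_su_\epsilon+J\partial_tu_\epsilon=O(\epsilon^2e^{-2\pi\abs{s}})$ because $D_u\xi=0$, and $\partial_tu_\epsilon-X=O(\abs{\epsilon})$. Hence
\[
\int_{\R} \epsilon^{-2}Q(u_\epsilon(s,\cdot))\,ds=O(\abs{\epsilon}).
\]
The integrand is nonnegative. By Fatou's lemma and Lemma~\ref{lem:loop}(b), the loop $\zeta(t)=d\phi_{-t}\,\xi(s,t)$ is constant for almost every $s$, and so for every $s$. It follows that $\partial_tu_\epsilon=X$. The equation $D_u\xi=0$ now reads $\partial_su_\epsilon-\nabla H(u_\epsilon)=O(\epsilon^2)$, which is the second claim.
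\end{proof}

We turn to the capacities.

\begin{defn}\label{def:HZ}
A smooth function $K\colon M\to\R$ is \textbf{admissible} if it attains its minimum and its maximum on nonempty open sets, and its Hamiltonian flow has no nonconstant periodic orbit of period less than~$1$. The \textbf{Hofer-Zehnder capacity} $c_{HZ}(M)$ is the supremum of $\max K-\min K$ over admissible functions.
\end{defn}

We quote three general estimates for closed symplectic manifolds. The fourth proposition provides the input for them.

\begin{prop}[{\cite[Proposition~2.8]{KT}}]\label{prop:KT}
If the maximum of a Hamiltonian circle action is a point with all weights $-1$, then $\{H>H_{\smax}\}$ is symplectomorphic to the ball $\{z\in\C^n\mid\pi\abs{z}^2<H_{\max}-H_{\smax}\}$.
\end{prop}

\begin{prop}[Gromov~\cite{Gr}]\label{prop:Gromov}
If $A\neq0$ and some invariant $\GW_{A,k}([pt],\dots)$ is nonzero, then $w_G(M)\leq\omega(A)$.
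\end{prop}
\begin{proof}
Given an embedded ball, take a compatible almost complex structure that is standard on a slightly smaller ball, of radius $r$. A stable map in class $A$ passes through the center, and by monotonicity its area is at least $\pi r^2$. See also \cite[Section~1.3]{McS}.
\end{proof}

\begin{prop}[{\cite[Corollary~1.19]{Lu}}]\label{prop:Lu}
If $\dim M\geq4$ and $\GW_{A,3}([pt],[pt],\alpha)\neq0$ for some $\alpha$, then $c_{HZ}(M)\leq\omega(A)$.
\end{prop}

\begin{prop}\label{prop:key}
Let $M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item There is a class $A$ with $\omega(A)=H_{\max}-H_{\min}$ and
\[
\GW_{A,3}([pt],[F_{\max}],[F_{\min}])=\pm1 .
\]
\item If $F_{\max}$ is a point, there are a class $A$ with $\omega(A)=H_{\max}-H_{\smax}$ and a rational cycle $Z$ with $\GW_{A,2}([pt],[Z])=\pm1$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider a genus zero stable map which sends two of its marked points to $x$ and $y$. These marked points are joined by a chain of components. Parametrize each component so that the chain enters at $0$ and leaves at $\infty$, and add up the inequalities of Theorem~\ref{thm:main2}. We find:
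\begin{itemize}
\item[$(*)$] the total area is at least $H(y)-H(x)$, and in the case of equality the nonconstant components form a chain of gradient spheres from $x$ to $y$.
\end{itemize}
In both parts we check the hypotheses of Lemma~\ref{lem:count}.

(a) Choose a gradient sphere $u$ from $F_{\min}$ to $F_{\max}$, and let $A=[u]$ and $w=u(1)$. By~\eqref{eq:sphere}, $\omega(A)=H_{\max}-H_{\min}$ and $2c_1(A)=\codim F_{\min}+\codim F_{\max}$, so the dimension condition holds for the cycles $w$, $F_{\max}$, $F_{\min}$.

By $(*)$, the nonconstant components of a stable map in class $A$ through these cycles are gradient spheres. The one through $w$ is $u$, and it takes up all the area. The cycles are disjoint, so stability leaves no room for constant components. Thus $(u;1,\infty,0)$ is the only such stable map.

Let $\xi\in\ker D_u$ satisfy $\xi(0)\in TF_{\min}$, $\xi(\infty)\in TF_{\max}$ and $\xi(1)=0$. By Lemma~\ref{lem:linear}, $\xi$ is determined by a solution of a linear ordinary differential equation that vanishes at $s=0$. Hence $\xi=0$.

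(b) Write $F_{\max}=\{p\}$. Choose a fixed point $x$ with $H(x)=H_{\smax}$, and let $2e=\dim N_x^+>0$ and $2d=\dim N_x^-$. The upward gradient lines leaving $x$ form, with $x$, a cell of dimension $2e$. They all end at $p$, as there is no critical value in between. Adding $p$ to the cell therefore gives a topological sphere $S^{2e}\subset M$. It contains a gradient sphere, which has positive area, so $H_2(S^{2e})\neq0$ and $e=1$. Hence, up to reparametrization, there is just one gradient sphere $u$ starting at $x$. For $A=[u]$, formula~\eqref{eq:sphere} gives $\omega(A)=H_{\max}-H_{\smax}$ and $c_1(A)=1-d+n$.

Take a small $2d$-disc through $x$, tangent to $N_x^-$, on which $H$ has a strict maximum at $x$. By~\eqref{eq:perfect}, its boundary bounds a rational chain in $\{H<H_{\smax}\}$. Together they form a cycle $Z$ on which $H<H_{\smax}$ except at $x$. The dimension condition holds for $p$ and $Z$, both sides being $4n-2d$.

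By $(*)$, a stable map in class $A$ through $Z$ and $p$ meets $Z$ at $x$, and its first nonconstant component is a gradient sphere starting at $x$. This is $u$. As in (a), there are no other components, so $(u;\infty,0)$ is the only such stable map.

Let $\xi\in\ker D_u$ satisfy $\xi(0)\in N_x^-$ and $\xi(\infty)=0$. By Lemma~\ref{lem:linear}, $\xi$ is equivariant. So $\xi(0)$ is a fixed vector of $N_x^-$, that is, $\xi(0)=0$. Thus $\xi(s,0)$ is a solution of the linearized gradient flow which tends to $0$ as $s\to-\infty$. Such solutions form a space of dimension $\dim N_x^+=2$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]\leavevmode
\begin{enumerate}[(a)]
\item Propositions~\ref{prop:key}(a) and~\ref{prop:Gromov} give $w_G(M)\leq H_{\max}-H_{\min}$. For the other inequality, let $K=\chi\circ H$, where $0\leq\chi'\leq1$ and $\chi$ is constant near $H_{\min}$ and near $H_{\max}$. The Hamiltonian vector field of $K$ is $\chi'(H)X$. Since the action is semifree, its nonconstant orbits have period $1/\chi'(H)\geq1$. So $K$ is admissible, and $\max K-\min K$ can be made arbitrarily close to $H_{\max}-H_{\min}$.

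\item Proposition~\ref{prop:KT} gives $w_G(M)\geq H_{\max}-H_{\smax}$, and Propositions~\ref{prop:key}(b) and~\ref{prop:Gromov} give the reverse inequality. Since $[F_{\max}]=[pt]$, Propositions~\ref{prop:key}(a) and~\ref{prop:Lu} give $c_{HZ}(M)\leq H_{\max}-H_{\min}$ when $\dim M\geq4$, and equality follows from (a). When $\dim M=2$, the manifold is a single gradient sphere, of area $H_{\max}-H_{\min}$, and the Hofer-Zehnder capacity of a closed surface is its area~\cite{Si}.\qedhere
\end{enumerate}
\end{proof}

\section{Examples}\label{sec:example}
Our first example lies outside the Fano case. In both examples a line in $\PP^2$ has area~$1$.

\begin{exmp}
Let $S^1$ act on $\PP^2$ by $[e^{2\pi it}z_0:z_1:z_2]$. The moment map $H=\abs{z_0}^2/\abs{z}^2$ has an isolated maximum with value $1$ and vanishes on the fixed line $\{z_0=0\}$. Let $M$ be the equivariant blow-up at $k\geq3$ points of this line, with small sizes $\delta_1\geq\dots\geq\delta_k>0$. The action on $M$ is semifree, and the $i$-th blow-up creates an isolated fixed point at level $\delta_i$. The sphere $F_{\min}$ has Chern number $3-k\leq0$ and is holomorphic for every invariant compatible $J$, so $M$ is not Fano. Theorem~\ref{thm:main} gives
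\[
w_G(M)=1-\delta_1,\qquad c_{HZ}(M)=1 .
\]
\end{exmp}

Theorem~\ref{thm:main2} fails in the presence of finite stabilizers.

\begin{exmp}
Let $S^1$ act on $\PP^2$ by $[z_0:e^{2\pi it}z_1:e^{4\pi it}z_2]$. The line $\{z_1=0\}$ is a component of the fixed set of $\phi_{1/2}$, so it is holomorphic for every invariant compatible $J$. Its area is $1$, while the moment map $(\abs{z_1}^2+2\abs{z_2}^2)/\abs{z}^2$ varies by $2$ along it.
\end{exmp}

\begin{thebibliography}{McS}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[FO]{FO} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov-Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

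\bibitem[HS]{HS} T.~Hwang and D.~Y. Suh, \emph{Symplectic capacities from Hamiltonian circle actions}, J. Symplectic Geom. \textbf{15} (2017); arXiv:1305.2989.

\bibitem[KT]{KT} Y.~Karshon and S.~Tolman, \emph{The Gromov width of complex Grassmannians}, Algebr. Geom. Topol. \textbf{5} (2005), 911--922.

\bibitem[Ki]{Ki} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[LT]{LT} G.~Liu and G.~Tian, \emph{Weinstein conjecture and GW-invariants}, Commun. Contemp. Math. \textbf{2} (2000), 405--459.

\bibitem[Lu]{Lu} G.~Lu, \emph{Gromov-Witten invariants and pseudo symplectic capacities}, Israel J. Math. \textbf{156} (2006), 1--63.

\bibitem[Mc]{Mc} D.~McDuff, \emph{Hamiltonian $S^1$-manifolds are uniruled}, Duke Math. J. \textbf{146} (2009), 449--507.

\bibitem[McS]{McS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Colloquium Publications 52, American Mathematical Society, 2012.

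\bibitem[McT]{McT} D.~McDuff and S.~Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006), Art. ID 72826.

\bibitem[SZ]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem[Si]{Si} K.~F. Siburg, \emph{Symplectic capacities in two dimensions}, Manuscripta Math. \textbf{78} (1993), 149--163.

\end{thebibliography}

\end{document}
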